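# The Cohomology Rings of Finite Local Complexity Tilings

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper concerns the rings which occur as the Čech cohomology of the hull of a repetitive, aperiodic tiling of $\mathbb R^d$ of finite local complexity (FLC), for $d\geq2$. Averaging maps any such ring to the exterior algebra of $\mathbb R^d$. We show that when this Ruelle–Sullivan map is injective in degree one, its existence is the only constraint on a finite-dimensional rational cohomology ring beyond the obvious ones. In particular, we classify all such rings with first Betti number $b_1=d$. Arbitrary finite torsion may be prescribed in degrees $2,\dots,d$. The tilings are extracted from flows on nilmanifolds attached to number fields.

The injectivity cannot simply be dropped: we prove that every repetitive FLC tiling satisfies $b_k\geq\binom dk b_1/d$ for $2\le k\le d$. These results lead to the complete list of finite Betti numbers of tilings in dimensions two and three, and in every dimension when $d$ divides $b_1$. In the plane the condition is $2\leq b_1\leq2b_2$.

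## Introduction

Which rings can be the cohomology of an aperiodic tiling? To an FLC tiling of $\mathbb R^d$ one attaches a compact space $\Omega$, its hull, whose Čech cohomology is the central topological invariant of the subject. There are good methods of computing it for substitution tilings [AP] and for projection tilings [FHK, GHK]. Walton's thesis [W], our starting point, gives a geometric method based on Poincaré duality with the homology of pattern-equivariant (PE) chains. It also counts classification among the founding questions of the field. Any classification needs to know the range of its invariants, and it is this inverse problem that we shall study.

For $d=1$ the range is described by the theory of dimension groups [HPS]. For $d\geq2$ the published knowledge consists mostly of examples. Torsion occurs [GHK], the first cohomology can be unexpectedly small [CS], and hulls with isomorphic groups can have different rings [LRT]. The first cohomology of odometers is determined in [GPS]. Minimal homeomorphisms of connected spaces with prescribed cohomology are built in [DPS], but these do not give tilings, whose transversals are totally disconnected. The main general constraint is due to Kellendonk and Putnam [KP]: averaging defines a ring homomorphism
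$$\tau\colon\check H^\bullet(\Omega;\mathbb Q)\to\Lambda^\bullet\mathbb R^d,$$
the *Ruelle–Sullivan map*, whose image in degree one spans $\mathbb R^d$.

Our main result, Theorem 3.8, is a converse.

> Let $d\ge2$ and let $A=\mathbb Q\oplus A^1\oplus\dots\oplus A^d$ be a finite-dimensional graded-commutative algebra. Suppose that some homomorphism $A\to\Lambda^\bullet\mathbb R^d$ maps $A^1$ injectively onto a spanning set. Then $A$ is the rational cohomology ring of a repetitive, aperiodic FLC tiling of $\mathbb R^d$.

For example, for any real number field $K$ there is a planar tiling with $\check H^1=K^2$, $\check H^2=K$ and the determinant as cup product. Its Euler characteristic is $1-[K:\mathbb Q]$. We know of no earlier planar example for which this number is negative.

One might guess that injectivity is only a convenience of the proof. In fact there is a further obstruction in degree one. Theorem 4.3 states that the Betti numbers of every repetitive FLC tiling satisfy
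$$b_k\ \geq\ \binom dk\frac{b_1}{d}\qquad(2\leq k\leq d).$$
So finite rank in any one of these degrees forces finite rank in degree one. Theorem 4.4 shows that these inequalities and $b_1\geq d$ imply every linear inequality valid for all tilings, and gives the exact list of finite Betti numbers for $d=2,3$.

In Chapter 2 we shall realise $A$ by a flow on a large compact space built from nilmanifolds. The tools are those of Quillen [Q], Sullivan [Su] and Nomizu [N]. In Chapter 3 we replace this flow by a tiling without changing its cohomology. Here we borrow from Poirier and Salo [PS] the use of the full shift as an interval for homotopies, and from Krieger [Kr] the idea of coding a system into spare sites. Chapter 4 proves the inequalities, by combining the Gottschalk–Hedlund argument with a count of shadows in exterior algebras.

# Chapter 1. Background

Throughout, $d\geq2$ and $G=\mathbb Z^d$. A *tiling* will mean a repetitive tiling of $\mathbb R^d$ which has FLC with respect to translations. We write $\Omega$ for its hull and $b_k=\dim\check H^k(\Omega;\mathbb Q)$.

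A *system* is a compact metric space $Z$ with an action of $G$. We denote by $H_G^\bullet(Z;R)$ the Čech cohomology of its suspension $(Z\times\mathbb R^d)/G$, and by $H_G^{\leq d}$ the quotient of this ring by the degrees above $d$. These functors take inverse limits to direct limits. Every hull is homeomorphic to the suspension of a minimal subshift [SW]. Conversely, the suspension of a free minimal subshift is the hull of an aperiodic tiling by labelled cubes.

If $X$ is totally disconnected then $H_G^\bullet(X;R)$ is the group cohomology of $G$ with coefficients in the module $C(X,R)$ of locally constant functions. It is computed by the complex
$$\Lambda^\bullet\mathbb Z^d\otimes C(X,R),\qquad \delta=\sum_i e_i\wedge s_i,\qquad (s_if)(x)=f(e_ix)-f(x).$$
For a subshift this is the PE cellular complex of [Sa]. In particular $H^d_G$ is the group of coinvariants of $C(X,R)$. This is an instance of Poincaré duality $H^k\cong H_{d-k}$, which holds for every $G$-module; compare [W].

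The Ruelle–Sullivan map is taken with respect to an ergodic measure. For a suspension it integrates the coefficients of a cocycle. The result of [KP] recalled above suggests the following.

**Definition 1.1.** A finite-dimensional graded-commutative $\mathbb Q$-algebra $A=\mathbb Q\oplus A^1\oplus\dots\oplus A^d$ is *admissible* if there is a homomorphism of graded $\mathbb Q$-algebras $\tau\colon A\to\Lambda^\bullet\mathbb R^d$ which is injective on $A^1$ and for which $\tau(A^1)$ spans $\mathbb R^d$.

# Chapter 2. Flows with Prescribed Cohomology

**Definition 2.1.** We shall call a system $Z$ *supple* if:

1. there is an equivariant map from $Z$ to the odometer $\varprojlim_N G/NG$;
2. $Z$ contains a minimal, uniquely ergodic subsystem $Z_0$ of zero entropy;
3. for every $\epsilon>0$ there is some $J$ such that each $z\in Z$ is joined to a point of $Z_0$ by a chain $z=z^0,\dots,z^J$ with $\sup_{\gamma\in G}\operatorname{dist}(\gamma z^i,\gamma z^{i+1})<\epsilon$.

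A class in $H^1_G(Z;\mathbb Z)$ has *frequency* $\alpha\in\mathbb R^d$ if it is represented by a map $\chi$ from the suspension to $\mathbb R/\mathbb Z$ with $\chi(vy)=\chi(y)+\alpha\cdot v$ for all $v\in\mathbb R^d$.

**Theorem 2.2.** *For each admissible algebra $A$ there is a supple system $Z$ with $H_G^{\leq d}(Z;\mathbb Q)\cong A$. Moreover, $H^k_G(Z;\mathbb Z)$ is a rational vector space for $1\leq k\leq d+1$, and every non-zero class of degree one has a non-zero frequency.*

The rest of this chapter is the proof.

## 2.1 From Algebras to Lie Algebras

**Lemma 2.3.** *We may choose $\tau$ so that $\mathbb Q^d\subset\tau(A^1)$ and so that, for some number field $K\subset\mathbb R$, its image lies in*
$$B:=\mathbb Q\oplus\bigoplus_{k\geq1}\Lambda^k_KK^d.$$

*Proof.* The first condition is arranged by a linear change of coordinates. Let $E\subset\mathbb R$ be the rational span of the coefficients of the elements of $\tau(A)$, and let $R$ be the algebra it generates. It is enough to find a homomorphism $R\to\mathbb R$ which is injective on $E$ and has algebraic image.

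By Noether normalisation, $R$ is finite over a polynomial ring $\mathbb Q[t_1,\dots,t_m]$. This extension is generically étale. By the implicit function theorem, the inclusion $R\subset\mathbb R$ therefore deforms to a homomorphism sending $t$ to any nearby point $t'\in\mathbb R^m$.

Each non-zero $r\in E$ divides its norm, which is a non-zero polynomial in $t$ of degree bounded independently of $r$. So we take $t'$ algebraic and not a zero of any non-zero rational polynomial within that degree bound. Such points exist, with suitable powers of an algebraic number of large degree as coordinates. They are dense, since the property is preserved by rational translations. ∎

Our differential graded (dg) Lie algebras will be rational and lie in homological degrees $\geq0$. They will carry a second grading by positive *weights*, preserved by the differential and finite-dimensional in each weight. We write $C^\bullet(\mathfrak g)$ for the Chevalley–Eilenberg algebra, with duals taken weight by weight.

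Quillen's construction $\mathcal L(A)$ is the free graded Lie algebra on the spaces $(A^k)^*$, $k\geq1$, placed in degree $k-1$ and weight $k$, with differential dual to the product. We use the following standard facts [Q, Appendix B].

- There is a quasi-isomorphism of algebras $C^\bullet(\mathcal L(A))\to A$.
- $\mathcal L(\Lambda^\bullet\mathbb Q^d)$ has homology only in degree zero.
- Both $C^\bullet$ and free products preserve quasi-isomorphisms.

Quillen's connectivity hypotheses are met after adding twice the weight to the degree.

Let $L=H_0(\mathcal L(B))$. It is generated by $\operatorname{Hom}_{\mathbb Q}(K^d,\mathbb Q)$, with relations the image of the transpose of the product $\Lambda^2_{\mathbb Q}K^d\to\Lambda^2_KK^d$.

**Lemma 2.4.** *There is a dg Lie algebra $\mathfrak g$ with $\mathfrak g_0=L$ and $H(C^\bullet(\mathfrak g))\cong A$.*

*Proof.* Since $K\otimes\mathbb C$ is a product of copies of $\mathbb C$, the algebra $\mathcal L(B)\otimes\mathbb C$ is a free product of copies of $\mathcal L(\Lambda^\bullet\mathbb Q^d)\otimes\mathbb C$. Hence $\mathcal L(B)\to L$ is a quasi-isomorphism.

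The map $\mathcal L(B)\to\mathcal L(A)$ induced by $\tau$ is onto in degree zero, as $\tau$ is injective on $A^1$. In each weight in turn, adjoin finitely many free generators to $\mathcal L(B)$ to kill the kernel on homology and to supply the missing classes. All of these have positive degree. We obtain a quasi-isomorphism $\mathcal L(B)*\operatorname{Lie}(V)\to\mathcal L(A)$, in which the differential of a new generator involves only $\mathcal L(B)$ and generators of lower weight.

Let $\mathfrak g$ be the quotient $L*\operatorname{Lie}(V)$. Filter the quotient map by the total weight of the letters from $V$, and then by the number of these letters. Both filtrations are finite in each weight, and they reduce us to the case where the differential vanishes on $V$. So the quotient map is a quasi-isomorphism. ∎

Define $\iota\colon\mathbb R^d\to\operatorname{Hom}_{\mathbb Q}(K^d,\mathbb R)\subset L\otimes\mathbb R$ by $\iota(v)(x)=x\cdot v$. The form $\iota(v)\wedge\iota(w)$ is $K$-bilinear, so it factors through $\Lambda_K^2K^d$ and is a relation of $L\otimes\mathbb R$. Thus the elements $\iota(v)$ commute. They will generate our flow.

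## 2.2 Nilmanifolds

Let $\mathfrak n$ be a finite-dimensional nilpotent rational Lie algebra, and put $N=\exp(\mathfrak n\otimes\mathbb R)$. Define $\mathcal N(\mathfrak n)=\varprojlim N/\Gamma$, the limit over all lattices $\Gamma\subset\exp\mathfrak n$. For a weighted Lie algebra $\mathfrak h$ in degree zero, let $\mathcal N(\mathfrak h)$ be the limit of these spaces over the quotients of $\mathfrak h$ by the weights above $j$. This is a functor to compact metrisable spaces. We shall need three properties of it.

**(N1)** *$\mathcal N(\mathfrak h)$ is acyclic with coefficients $\mathbb Z/m$.* The solenoid $\mathcal N(\mathbb Q)$ is acyclic. Dividing $\mathfrak n$ by a central line gives a surjection with this solenoid as fibre, so the claim follows from the Vietoris–Begle theorem by induction and continuity.

**(N2)** *There are a homotopy equivalence $|B\Gamma|\to N/\Gamma$ and a quasi-isomorphism of algebras $C^\bullet(\mathfrak n)\to A_{PL}(B\Gamma)$, both natural in $(\mathfrak n,\Gamma)$.* Here $B\Gamma$ is the nerve and $A_{PL}$ is Sullivan's algebra of rational polynomial forms.

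To see this, span $g_0,\dots,g_p\in\Gamma$ by the simplex sending $(t_0,\dots,t_p)$ to the centre of mass (cf. [BK]), the unique $g$ with $\sum t_i\log(g_ig^{-1})=0$. Solving along a central series shows that $g$ exists and that $\log g$ is a rational polynomial in $t$. These simplices respect faces, degeneracies, right translations and homomorphisms. They define the first map, which is an equivalence because $N$ is contractible. Pulling back right-invariant forms defines the second. It is a quasi-isomorphism by Nomizu's theorem that invariant forms compute the real cohomology of $N/\Gamma$ [N].

**(N3)** *Left translation by $\exp\iota(v)$ is a minimal, uniquely ergodic $\mathbb R^d$-action on $\mathcal N(L)$.* A one-parameter flow on a nilmanifold is minimal and uniquely ergodic whenever its projection to the maximal torus quotient is minimal [AGH, P]. The characters of that torus are elements $x\in K^d$, with frequency $x\cdot v$. So it suffices to take $v$ with coordinates linearly independent over $K$.

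## 2.3 The Construction

Let $\nabla_q=A_{PL}(\Delta^q)$. Let $\nabla_q^{\leq m}$ be the subcomplex of forms whose polynomial degree and form degree sum to at most $m$. Choose a superadditive function $m(w)$ exceeding every degree which occurs in the weight $w$ part $\mathfrak g(w)$. Counting an $i$-form as having homological degree $-i$, put
$$L_q=\bigoplus_w\big\{\text{cycles of degree zero in }\mathfrak g(w)\otimes\nabla_q^{\leq m(w)}\big\}.$$
This is a simplicial Lie algebra, finite-dimensional in each weight. It has $L_0=L$, and $L$ sits in each $L_q$ as the constants.

For a cosimplicial complex $V^\bullet$, let $\operatorname{Tot}V$ consist of the elements of $\prod_qV^q\otimes\nabla_q$ which are compatible with faces; we form it weight by weight. Integration is a quasi-isomorphism from this Thom–Whitney complex to the usual total complex, and the product $\operatorname{Tot}V\otimes\operatorname{Tot}V'\to\operatorname{Tot}(V\otimes V')$ is a quasi-isomorphism; see [NA]. The inclusions $L_q\subset\mathfrak g\otimes\nabla_q$ define a map of dg algebras
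$$C^\bullet(\mathfrak g)\to\operatorname{Tot}C^\bullet(L_\bullet).\tag{2.1}$$

**Lemma 2.5.** *The map (2.1) is a quasi-isomorphism.*

*Proof.* Filter by word length, which is bounded in each weight. By the product formula and exactness of symmetric powers over $\mathbb Q$, it suffices to treat length one. Dually, we must show that integration over simplices is a quasi-isomorphism from the chain complex of $L_\bullet$ to $\mathfrak g$.

Fix a weight and write $m=m(w)$. Let $F^i$ be the simplicial vector space of $i$-forms in $\nabla^{\leq m}_\bullet$, and let $F^i_{\rm cl}$ consist of the closed ones. If $E_q=\mathbb Q^{q+1}$ is the space of affine functions on $\Delta^q$, then
$$F^i=\operatorname{Sym}^{m-i}E\otimes\Lambda^i(E/\mathbb Q).$$
As $E$ is acyclic, so is $F^i$ for $i<m$. The exact sequences $0\to F^i_{\rm cl}\to F^i\to F_{\rm cl}^{i+1}\to0$ and Stokes' theorem now show that $F^i_{\rm cl}$ has homology $\mathbb Q$ in degree $i$ only, detected by integration.

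The complex $\mathfrak g(w)$ is a sum of one-dimensional complexes and acyclic two-dimensional ones. These contribute copies of $F^i_{\rm cl}$ and $F^i$, respectively, which proves the claim. ∎

*Proof of Theorem 2.2.* Glue the spaces $\mathcal N(L_q)\times\Delta^q$, for $q\leq d+2$, along the face maps, and call the result $Y$. It is the inverse limit of the spaces glued in the same way from nilmanifolds $N_q/\Gamma_q$. Here lattices compatible with the face maps are cofinal, as one sees by intersecting finitely many preimages.

By (N2), each of these spaces is homotopy equivalent to the one glued from the $B\Gamma_q\times\Delta^q$. Also by (N2), the corresponding Thom–Whitney algebra, truncated at $q\le d+2$, maps to the polynomial forms on the latter space. This map is a quasi-isomorphism, by induction over $q$ and the Künneth formula for $B\Gamma_q\times(\Delta^q,\partial\Delta^q)$. Truncation does not affect degrees up to $d+1$. Passing to the limit and using Lemmas 2.4 and 2.5, we find that $\check H^{\leq d}(Y;\mathbb Q)\cong A$ as algebras.

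Collapsing each $\mathcal N(L_q)$ to a point maps $Y$ onto the $(d+2)$-skeleton of a contractible complex. By (N1) and the Vietoris–Begle theorem, $\check H^k(Y;\mathbb Z/m)=0$ for $1\leq k\leq d+1$. So the integral groups in these degrees are uniquely divisible.

The left translations by $\exp\iota(v)$ commute with the face maps and make $\mathbb R^d$ act on $Y$. An element $a\in A^1$ is a map of dg Lie algebras $\mathfrak g\to\mathbb Q$, given on the generators of $L$ by evaluation at $\tau(a)$. It induces compatible maps $L_q\to\mathbb Q$, and hence a map $Y\to\mathcal N(\mathbb Q)\to\mathbb R/\mathbb Z$ which represents $a$ and has frequency $\tau(a)$.

Since $\mathbb Q^d\subset\tau(A^1)$, we obtain in particular an equivariant map $Y\to\varprojlim\mathbb R^d/NG$. Thus $Y$ is the suspension of its fibre $Z$ over $0\in\mathbb R^d/G$, and $Z$ maps to the odometer.

Let $Z_0=Z\cap\mathcal N(L_0)$. It is minimal and uniquely ergodic by (N3). It has zero entropy, being an inverse limit of smooth actions of $\mathbb Z^d$ with $d\geq2$. Finally, join a point $[y,t]\in Z$ to $Z_0$ by moving $t$ to a vertex in small steps. The action does not change $t$, and the maps $\mathcal N(L_q)\times\Delta^q\to Y$ are uniformly continuous. This gives the required chains. ∎

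# Chapter 3. From Flows to Tilings

A supple system need be neither minimal nor totally disconnected. We shall show that these defects can be repaired at no cost to its cohomology.

**Theorem 3.1.** *Let $Z$ be supple, with $H_G^{d+1}(Z;\mathbb Z)$ torsion-free. Then there is a free minimal subshift $X$ and an isomorphism of graded rings*
$$H_G^{\leq d}(Z;\mathbb Z)\cong H_G^\bullet(X;\mathbb Z).$$
*It takes a class of frequency $\alpha$ to one whose Ruelle–Sullivan image is $\alpha$, for every ergodic measure.*

## 3.1 Pseudo-Orbits and Conserved Functions

Choose a Cantor set $C$ and a continuous surjection $C\to Z$. A *letter* is an element of $\mathcal A=C\times\{0,1\}^d$, and its second component is its *colour*. Let $p\colon\mathcal A\to Z$ be the induced map, which ignores colours. The group $G$ acts on configurations $x\in\mathcal A^G$ by $(\gamma x)(\eta)=x(\eta+\gamma)$.

The *errors* of $x$ are the distances from $p\,x(\gamma+e)$ to $e\cdot p\,x(\gamma)$, for $\gamma\in G$ and $e=\pm e_i$. Let $X(\epsilon)$ be the system of configurations with all errors at most $\epsilon$. We say that $x$ *follows* $z$ on a set if $p\,x(\gamma)=\gamma z$ there. So $X(0)=\bigcap_{\epsilon>0} X(\epsilon)$ consists of the configurations which follow a point everywhere, and it maps onto $Z$.

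In this section the coefficients are $\mathbb Z$ or $\mathbb Z/m$.

**Definition 3.2.** A *move* in $X(\epsilon)$ is a passage between two of its configurations $x,x'$ which differ at one site at most. The *increment* of a locally constant function $f$ under the move is the finite sum $\sum_\gamma(f(\gamma x')-f(\gamma x))$. We call $f$ *conserved* if all of its increments vanish.

Coboundaries have zero increments, so being conserved is a property of the class of $f$ in $H^d_G$. By compactness, a locally constant function on $\mathcal A^G$ which is conserved on $X(0)$ is conserved on $X(\epsilon)$ for small $\epsilon$.

Following [PS], a *homotopy* between maps of totally disconnected systems is an equivariant map $h\colon\{0,1\}^G\times E\to E'$. Its ends $h_0,h_1$ are its restrictions to the two constant sequences. When $E'=X(\epsilon)$, we call $h$ a *homotopy by moves* if, for each finitely supported $\omega$, the configuration $h(\omega,y)$ is reached from $h_0(y)$ by finitely many moves.

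**Lemma 3.3.** *The ends of a homotopy induce the same map on $H^k_G$ for $k<d$. The ends of a homotopy by moves also agree on conserved classes.*

*Proof.* A locally constant function on $\{0,1\}^G\times E$ is uniquely a finite sum $F=\sum_S\omega_SF_S$. Here $S$ runs over finite subsets of $G$, $\omega_S=\prod_{\gamma\in S}\omega(\gamma)$, and $F_S$ is a function on $E$. Since $G$ acts freely on the non-empty sets $S$, the terms with $S\neq\emptyset$ form an induced module. By Poincaré duality this has no cohomology below degree $d$. So in those degrees the projection to $E$ induces an isomorphism, and both ends of the cylinder induce its inverse.

Now take $F=f\circ h$ with $f$ conserved. The class of $F-F_\emptyset$ in the coinvariants of the induced module is given by the coefficients of the formal sum $\sum_\gamma\gamma(F-F_\emptyset)$. At a finitely supported $\omega$ this sum is a total of increments of $f$, and so vanishes. By Möbius inversion all of its coefficients vanish. Hence $F$ is cohomologous to $F_\emptyset=f\circ h_0$, and we restrict to $\omega\equiv1$. ∎

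**Proposition 3.4.** *The map $H^k_G(Z)\to H^k_G(X(0))$ is an isomorphism for $k<d$. For $k=d$ it is injective, with image the conserved classes.*

*Proof.* Let $X^{[r]}$ be the fibre product over $Z$ of $r+1$ copies of $X(0)$. Cohomological descent for a proper surjection [D, §5.3], applied to the suspensions, gives a spectral sequence
$$E_1^{r,k}=H^k_G(X^{[r]})\Rightarrow H_G^{r+k}(Z).$$
Any two equivariant maps over $Z$ into $X^{[r]}$ are homotopic: at each site, let $\omega$ decide which of the two letters to use. By Lemma 3.3 the cosimplicial group $E_1^{\bullet,k}$ is therefore constant for $k<d$. This gives the first claim. It also identifies $H^d_G(Z)$ with the classes of those $f$ for which $f(x')-f(x)$ is a coboundary on $X^{[1]}$.

The homotopy between the two projections of $X^{[1]}$ is by moves, so every conserved $f$ has this property. Conversely, suppose that $f(x')-f(x)=\sum_i s_iv_i(x,x')$. We may subtract $v_i(x,x)$ from $v_i(x,x')$ without changing this equation. Then for any move the function $\gamma\mapsto v_i(\gamma x,\gamma x')$ has finite support, and the increment telescopes to zero. ∎

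## 3.2 Filling Cubes

If $\epsilon$ is small in terms of $N$ then, for $x\in X(\epsilon)$, the sites at which $p\,x(\gamma)$ maps to $0\in G/NG$ form a coset of $NG$. We call it the *grid* $F_N(x)$. For a cube $B\subset G$, let $B^{-j}$ be $B$ with its $j$ outer layers removed.

Fix $\epsilon>0$ and a period $N'$ whose grid is defined on $X(\epsilon)$. Consider a margin $\rho>N'$ and a multiple $N>2\rho$ of $N'$, and put $Q=[0,N)^d$. A move is *strict* if all errors before and after it are less than $\epsilon$. A *filling* of $x\in X(0)$ is the result of finitely many strict moves at sites of $Q^{-\rho}$. A *target* is a clopen set $\mathcal T\subset\mathcal A^G$, depending only on the letters within distance $\rho$ of $Q$, which contains a filling of every $x\in X(0)$.

**Lemma 3.5.** *Given a target $\mathcal T$, for all small $\epsilon'$ there is an equivariant map $\phi\colon X(\epsilon')\to X(\epsilon)$ such that:*

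- *(a) $\phi^*$ agrees with restriction in degrees below $d$ and on conserved classes;*
- *(b) $\phi x=x$ on $F_N(x)$, and so $F_{N'}(\phi x)=F_{N'}(x)$;*
- *(c) $F_N(x)$ is determined by $F_{N'}(x)$ and the colours of $\phi x$ on it;*
- *(d) $\gamma\phi x\in\mathcal T$ for all $\gamma\in F_N(x)$.*

*Proof.* Firstly we paint some walls. Measure coordinates from a point of $F_N(x)$. At each site having some coordinate congruent to $N'$ modulo $N$, set the $i$th bit of the colour to be $1$ precisely when the $i$th coordinate is so congruent. This changes no errors. Since $d\geq2$, a hyperplane of $F_{N'}(x)$ normal to $e_i$ has $i$th bit $1$ throughout only if it lies in a wall. This will give (c), as the walls are not touched again.

Next, a filling is a finite list of letters to be written at given sites. The list which works for $x\in X(0)$ also works on a clopen neighbourhood of $x$: the errors within $Q$ stay below $\epsilon$ and the result lies in $\mathcal T$. Cover $X(0)$ by finitely many disjoint clopen sets, each with one such list. Their union contains $X(\epsilon')$ for small $\epsilon'$.

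After painting, fill each cube $\gamma+Q$, for $\gamma\in F_N(x)$, using the list assigned to the $\gamma$-translate of the painted configuration. Because of the margins, the cubes do not interfere with one another. This defines $\phi$ and gives (b) and (d).

Both operations are homotopic by moves to the inclusion. One paints only the sites where $\omega=1$, or fills only the cubes at whose corner $\omega=1$. So (a) follows from Lemma 3.3. ∎

To produce targets we need a supply of strict moves. Let $J$ be the chain length for $\epsilon$ in Definition 2.1.

**Lemma 3.6.** *Let $x$ have all errors less than $\epsilon$ and follow $z$ on a cube $B$. Each of the following can be done by strict moves in $B^{-1}$.*

1. *If $\operatorname{dist}(\gamma z,\gamma z')<\epsilon$ on $B$, make $x$ agree on $B^{-1}$ with any given configuration following $z'$.*
2. *Make $x$ follow a point of $Z_0$ on $B^{-J}$.*
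3. *Make $x$ contain a translate of a given finite patch of a configuration in $X(0)$, provided that $B$ is large enough in terms of the patch.*

*Proof.* For 1, change the letters one at a time. Each error created is zero or one of the given distances. Applying 1 along a chain gives 2.

For 3, let the patch follow $y\in Z$, and join $y$ by a chain to $y_0\in Z_0$. After 2, the configuration follows a point of $Z_0$. By minimality, the orbit of any such point is $\epsilon$-close to a translate of that of $y_0$ on some cube of any prescribed size, within a bounded distance. Apply 1 to pass to $y_0$ there, and then run along the chain back to $y$. ∎

**Proposition 3.7.** *Given $\epsilon$ and $N'$, there are $N$ and, for all small $\epsilon'$, a map $\phi$ satisfying (a)–(c) and performing any one of the following tasks.*

- *(i) For a given clopen $U\subset X(\epsilon)$, the set $\phi^{-1}U$ is empty or meets every orbit.*
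- *(ii) For a given clopen $U\subset X(\epsilon)$, whether $\phi x\in U$ is determined by $F_{N'}(x)$ and the colours of $\phi x$ on it.*
- *(iii) For a given $f\in C(X(\epsilon),\mathbb Z)$, the function $f\circ\phi$ is conserved.*

*Proof.* We are free to decrease $\epsilon$ first, and $\mathcal A^G$ is always a target.

**(i)** If $U$ misses $X(0)$, decrease $\epsilon$ until it misses $X(\epsilon)$. Otherwise, for large $N$, Lemma 3.6(3) gives a target consisting of configurations with a translate in $U$.

**(ii)** Membership of $U$ depends only on colours and on the atoms of some finite clopen partition of $C$. Call the points of $N'G\cap Q^{-\rho}$ *coding sites*. There are at least $cN^d$ of them, for some $c>0$. The *name* of a configuration records the atoms at all sites of $Q$, and the colours at those which are not coding sites.

As $Z_0$ has zero entropy, it has a $(Q,\epsilon)$-spanning set of size $e^{o(N^d)}$. Fix a configuration following each point of this set. By Lemma 3.6, every $x\in X(0)$ has a filling which agrees with one of them on $Q^{-\rho-J-1}$. These fillings have $e^{o(N^d)}$ names in total.

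For large $N$ we may therefore assign to these names distinct colourings of the coding sites. The configurations which have one of these names and carry its colouring form a target. By (c) and (d), the colours on $F_{N'}(x)$ then determine the name of $\phi x$ on every cube.

**(iii)** Let the increments of $f$ on $X(0)$ generate $m\mathbb Z$. If $m=0$ we need only decrease $\epsilon$. Otherwise $f$ is conserved modulo $m$, so by Proposition 3.4 its reduction comes from $H^d_G(Z;\mathbb Z/m)$. This class has an integral lift, because $H_G^{d+1}(Z;\mathbb Z)$ is torsion-free. Hence, after decreasing $\epsilon$, the function $f$ is cohomologous to $g+mf'$ with $g$ conserved. Replacing $f$ by $f'$, we may suppose that $m=1$.

Extend $f$ to a locally constant function on $\mathcal A^G$ depending on the sites in $[-r,r]^d$. Take $\rho>r$ and put $S(x)=\sum_{\gamma\in Q}f(\gamma x)$. We shall show that, for large $N$, some level set $\{S=q\}$ is a target. This suffices, for then $f\circ\phi$ is cohomologous to $q$ times the indicator function of the grid, which is conserved.

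*Switches.* Choose finitely many moves in $X(0)$ whose increments sum to $1$. By Lemma 3.6(3) there is an $\ell$ such that large patches about all of these moves can be planted in any $\ell$-cube on which an orbit is followed. Performing the moves then raises the sum of $f$ by exactly $1$. We call a cube so prepared a *switch*.

*Low and high patches.* Let $B=[0,b)^d$. For $z\in Z_0$, let $\mathcal F(z)$ be the set of patches on $B^{-1}$ obtainable by strict moves there from a configuration following $z$. By Lemma 3.6(1) this does not depend on the initial configuration. Sum $f$ over the sites whose windows lie in $B^{-1}$, and let $h^-(z)$ and $h^+(z)$ be the least and greatest such sums over $\mathcal F(z)$.

A member of $\mathcal F(z)$ also lies in $\mathcal F(z')$ for $z'$ near $z$. Indeed, one first passes from $z'$ to $z$ on $B^{-1}$, and the same moves then remain strict. So $h^-$ is upper semicontinuous and $h^+$ is lower semicontinuous. Packing $B$ with switches shows that $h^+-h^-\geq b^d/(2\ell^d)$ for large $b$. Fix such a $b$ for which also $2c/b<1/(2\ell^d)$, where now $c=2d(r+1)\|f\|_\infty$.

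*The choice of $q$.* The fibre of $Z_0$ over $0\in G/bG$ is uniquely ergodic under $bG$. Let $\nu$ be its invariant measure, and put
$$a^-=b^{-d}\!\int h^-d\nu+\frac cb,\qquad a^+=b^{-d}\!\int h^+d\nu-\frac cb.$$
Then $a^-<a^+$. Let $q$ be an integer nearest to $N^d(a^-+a^+)/2$. Let the integer $D$ bound the change in $S$ caused by altering one $b$-cube.

Given $x\in X(0)$, make it follow some $z\in Z_0$ on $Q^{-\rho-J}$, and set aside $D$ switches there. Tile the remainder, up to $O(N^{d-1})$ sites, by cubes $\gamma+B$ with $\gamma z$ in the above fibre. By unique ergodicity and semicontinuity, using the low patch in every cube gives $S\leq(a^-+o(1))N^d$. Using the high patches gives $S\geq(a^+-o(1))N^d$. Both estimates are uniform in $x$.

Changing our choice one cube at a time, we find for large $N$ a filling with $q-D\leq S\leq q$. The reserved switches then bring $S$ to exactly $q$. ∎

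## 3.3 The Realisation Theorem

*Proof of Theorem 3.1.* Starting with $N_1=1$, apply Proposition 3.7 repeatedly. We obtain periods $N_n\to\infty$, systems $X_n=X(\epsilon_n)$ with $\epsilon_n\to0$, and maps $\phi_n\colon X_{n+1}\to X_n$. Each $X_n$ has countably many clopen sets and locally constant integer functions. So we can arrange that every task for each of these is performed, on its pullback, at some later stage. Let $X=\varprojlim(X_n,\phi_n)$.

By (i), $X$ is minimal. A period of $(x_n)\in X$ preserves every grid $F_{N_n}(x_n)$, so the action is free. By (b), $x_1=x_n$ on $F_{N_n}(x_n)$. By (c) and induction, the colours of $x_1$ therefore determine every grid, along with the colours of $x_n$ on it. By (ii), they determine the point of $X$. So $X$ is conjugate to a subshift on the finite alphabet $\{0,1\}^d$.

Let $S_n\subset H_G^\bullet(X_n;\mathbb Z)$ consist of everything in degrees below $d$ and of the conserved classes in degree $d$. By (a), $\phi_n^*$ and restriction define the same map $S_n\to S_{n+1}$. Viewing it as restriction, Proposition 3.4 gives $\varinjlim S_n=H_G^{\leq d}(Z;\mathbb Z)$. Viewing it as $\phi_n^*$, task (iii) gives $\varinjlim S_n=H_G^\bullet(X;\mathbb Z)$. A product relation in $H_G^{\leq d}(Z;\mathbb Z)$ holds on $X(0)$, hence among representatives in some $S_n$, and hence on $X$. So this is an isomorphism of rings.

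Finally, let $\chi$ have frequency $\alpha$, and lift $\chi\circ p$ to a continuous map $\tilde\chi\colon\mathcal A\to\mathbb R$. For large $n$, the class of $\chi$ is represented on $X_n$ by the cocycle whose $i$th coefficient is the nearest integer to
$$\alpha_i+\tilde\chi(x(0))-\tilde\chi(x(e_i)).$$
The rounding error tends uniformly to zero with $\epsilon_n$. The mean of the corresponding class on $X$ is independent of $n$, and so equals $\alpha$. ∎

**Theorem 3.8.** *Let $d\geq2$ and let $A$ be a finite-dimensional graded $\mathbb Q$-algebra. The following are equivalent.*

1. *$A$ is admissible.*
2. *$A\cong\check H^\bullet(\Omega;\mathbb Q)$ for an aperiodic tiling of $\mathbb R^d$ having a Ruelle–Sullivan map which is injective in degree one.*

*In this case, let $\Theta$ be any connected finite complex of dimension at most $d$ with finite reduced homology. The tiling may be chosen with integral cohomology ring $\mathbb Z\oplus A^{>0}\oplus\tilde H^\bullet(\Theta;\mathbb Z)$, the last two summands annihilating each other.*

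*Proof.* That 2 implies 1 is the result of [KP]. For the converse, take $Z$ from Theorem 2.2 and let $G$ act trivially on $\Theta$. Then $Z\times\Theta$ is supple. By the Künneth formula it has the stated ring in degrees up to $d$, and no torsion in degree $d+1$. Now apply Theorem 3.1, whose last assertion gives the injectivity. ∎

When $\dim A^1=d$, a map from $A^1$ onto a spanning set is automatically injective. So in this case no hypothesis on the tiling remains.

**Corollary 3.9.** *A finite-dimensional graded $\mathbb Q$-algebra with $\dim A^1=d$ is the rational cohomology ring of an aperiodic tiling of $\mathbb R^d$ if and only if it is admissible.*

# Chapter 4. The Obstruction in Degree One

The cohomology of $\mathbb T^2\vee S^1$ maps onto that of $\mathbb T^2$, so the Ruelle–Sullivan map does not prevent it from being the cohomology of a planar tiling. We shall see that it is nonetheless impossible.

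In this chapter $X$ is a minimal, totally disconnected system, $M=C(X,\mathbb Q)$ and $H^k=H^k_G(X;\mathbb Q)$. By restricting to one orbit, we regard $M$ as the space of PE functions on $G$. Products with constant cochains make $H^\bullet$ a module over $\Lambda=\Lambda^\bullet\mathbb Q^d$.

## 4.1 Rates of Averaging

Let $t_i=1+s_i$ be the shifts, and put $P=\prod_i(2+t_i+t_i^{-1})/4$. Then $1-P$ lies in the square of the ideal $(s_1,\dots,s_d)$ of the group ring. Also $s_iP^n$ has norm $O(n^{-1/2})$ on bounded functions, since the binomial distribution is unimodal with maximum of that order.

We write $\tilde O(n^{-a})$ for a quantity which is $O(n^{-a+\eta})$ for every $\eta>0$. For $j\geq0$, let $\mathcal B_j$ be the space of functions $g\colon G\to\mathbb R$ with bounded differences such that
$$\|P^ns_ig\|_\infty=\tilde O(n^{-(j+1)/2})\quad\text{for all }i.$$

**Lemma 4.1.**

1. *Bounded functions lie in $\mathcal B_0$. A function $g\in\mathcal B_0$ lies in $\mathcal B_j$ if and only if every $s_ig$ lies in $\mathcal B_{j+1}$.*
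2. *If $g\in\mathcal B_0$, its oscillation over distance $n$ is $\tilde O(1)$. If $g\in\mathcal B_1$, then $g$ is bounded and $\|P^ng-\mu(g)\|_\infty=\tilde O(n^{-1/2})$ for a constant $\mu(g)$, its mean.*
3. *If $g\in\mathcal B_1$ is rational and every $s_ig$ lies in $M$, then $g\in M$.*

*Proof.* Writing $P^{2n}s_i=(P^ns_i)P^n$ shows that bounded functions lie in $\mathcal B_0$, that $s_i\mathcal B_j\subset\mathcal B_{j+1}$, and that
$$\|P^n(1-P)g\|_\infty=\tilde O(n^{-1-j/2})\qquad(g\in\mathcal B_j).\tag{4.1}$$
If $g\in\mathcal B_0$ then $P^ns_ig\to0$, so $P^ns_ig=\sum_{l\geq n}P^l(1-P)s_ig$. Applying (4.1) to $s_ig$ completes 1.

For $j=0$, (4.1) gives $\|g-P^{n^2}g\|_\infty=\tilde O(1)$, while $P^{n^2}g$ has differences $\tilde O(n^{-1})$. For $j=1$ the bound (4.1) is summable. So $P^ng-g$ converges uniformly, and the limit of $P^ng$ has zero differences. This gives 2.

Part 3 is the Gottschalk–Hedlund argument. The values of $g$ are bounded and have a common denominator, so some patch contains both a maximum and a minimum. Wherever this patch of $\delta g$ recurs, $g$ must take the same values on it. By repetitivity these recurrences are relatively dense, so $g$ is locally determined by $\delta g$. ∎

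Call a class in $H^k$ *fast* if it is represented by a cocycle with coefficients in $\mathcal B_1$. Coboundaries have coefficients in $\mathcal B_1$ of mean zero. So taking means defines a map $\mu$ from the fast classes to $\Lambda^k\mathbb R^d$. Let $T^k$ be its image, $U^k$ its kernel, and $W^k$ the quotient of $H^k$ by the fast classes. Denoting dimensions from now on by the corresponding small letters, we have
$$b_k=t_k+u_k+w_k.$$

## 4.2 The Inequalities

**Lemma 4.2.** *Let $V$ be a rational vector space and $Y\subset\Lambda\otimes V$ a graded submodule.*

1. *The ratio $y_k/\binom dk$ is non-decreasing in $k$. If it equals $y_1/d<\infty$ for some $k\geq2$, then $d$ divides $y_1$.*
2. *Suppose that $V$ is the degree zero part of a graded $\mathbb Q[s_1,\dots,s_d]$-module in which no non-zero element is killed by every $s_i$. If $\sum e_i\wedge s_i$ kills $Y$, then $y_k\geq\frac{d-k+1}{k-1}\,y_{k-1}$ for $k\geq2$.*

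*Proof.* It suffices to treat finitely generated $Y$. Order the monomials $e_I\otimes v$ first by the basis vector $v$ and then lexicographically in $I$. For each $v$, the sets $I$ occurring in leading monomials of $Y$ are closed under enlargement. Double counting shows that their proportion among $k$-sets is non-decreasing. If $j$ singletons occur, this proportion is at least $1-\binom{d-j}k/\binom dk$. For $k\geq2$ this exceeds $j/d$ unless $j$ is $0$ or $d$. This proves 1.

For 2, the coefficients of $Y$ generate a finitely generated graded module of which $(s_1,\dots,s_d)$ is not an associated prime. After a linear change of variables, $s_1$ is therefore injective on it. Write $y=e_1\wedge y'+y''$, with $y'$ and $y''$ not involving $e_1$. The hypothesis gives $s_1y''=\sum_{i\geq2}e_i\wedge s_iy'$. So $y\mapsto y'$ is injective, and it commutes with right multiplication by $e_2,\dots,e_d$. Apply 1 in these $d-1$ variables. ∎

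**Theorem 4.3.** *Every tiling of $\mathbb R^d$ satisfies $b_k\geq\binom dk b_1/d$ for $2\leq k\leq d$. If equality holds for some such $k$, with both sides finite, then $d$ divides $b_1$.*

*Proof.* Suppose that $b_k$ is finite. Let $U\subset U^1$ be a subspace of finite dimension $u$. Let $M'$ consist of the functions $g\colon G\to\mathbb Q$ for which $\delta g$ is a PE cocycle with class in $U$. There is an exact sequence of $G$-modules
$$0\to M\to M'\to U\to0,$$
with trivial action on $U$. Its connecting map is, up to sign, the product $\Lambda^{k-1}\otimes U\to H^k$, whose image lies in $U^k$. If $v$ is the dimension of the kernel of this product, then
$$u_k\geq\tbinom d{k-1}u-v.\tag{4.2}$$

We have $M'\subset\mathcal B_0$, and $M'\cap\mathcal B_1\subset M$ by Lemma 4.1(3). Put $E_j=(M'\cap\mathcal B_j)/(M'\cap\mathcal B_{j+1})$. By Lemma 4.1(1), $\bigoplus E_j$ is a module of the kind required in Lemma 4.2(2), and $G$ acts trivially on $E_0$. So that lemma applies to the image $Y$ of $H^\bullet(G;M')$ in $\Lambda\otimes E_0$. It also applies to the image of $H^\bullet$, which is $W$.

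By the long exact sequence, $Y/W$ is the image of $H^\bullet(G;M')$ in $\Lambda\otimes U$. Thus $y_{k-1}=w_{k-1}+v$ and $y_k\leq w_k+\binom dku$. Applying Lemma 4.2(2) to $Y$, and repeatedly to $W$, gives
$$w_k\geq\tbinom{d-1}{k-1}w_1+\max\Big\{0,\ \tfrac{d-k+1}{k-1}v-\tbinom dku\Big\}.\tag{4.3}$$

Add (4.2) and (4.3). The terms involving $u$ and $v$ form a piecewise linear function of $v\in[0,\binom d{k-1}u]$. Its minimum is attained at its corner or at the right endpoint. The values there are $\binom dku/(d-k+1)$ and $\binom dku/(k-1)$. As $U$ was arbitrary,
$$b_k\geq t_k+\tbinom{d-1}{k-1}w_1+\tbinom dk\frac{u_1}{d-1}.\tag{4.4}$$
Lemma 4.2(1), with $V=\mathbb R$, gives $t_k\geq\binom dkt_1/d$, and the inequality follows. Equality forces $w_1=u_1=0$ and $t_k=\binom dkt_1/d$, so that $d$ divides $t_1=b_1$. ∎

## 4.3 The Betti Numbers of Tilings

**Theorem 4.4.** *Let $b_1,\dots,b_d$ be integers, and consider the conditions*
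$$b_1\geq d,\qquad b_k\geq\binom dk\left\lceil\frac{b_1}d\right\rceil\quad(2\leq k\leq d).$$

1. *They are sufficient for the $b_k$ to be the Betti numbers of an aperiodic tiling of $\mathbb R^d$.*
2. *They are necessary if $d=2$, or if $d$ divides $b_1$.*
3. *For $d=3$ they are necessary apart from the triples $(4,5,b_3)$ with $b_3\geq2$, all of which occur.*

*Proof.* For 1, take a real number field $K$ of degree $\lceil b_1/d\rceil$. In the algebra $B$ of Lemma 2.3, replace $K^d$ by a subspace of dimension $b_1$ containing $\mathbb Q^d$. Then add the required number of classes in degrees $k\geq2$, with zero products and zero image under $\tau$. The result is admissible, so Theorem 3.8 applies. For $(4,5,b_3)$, start instead from the subalgebra of $\Lambda^\bullet\mathbb R^3$ generated by $\mathbb Q^3$ and $\sqrt2e_1$, which has dimensions $(4,5,2)$.

Part 2 follows from Theorem 4.3. So does the necessity in 3, once we exclude
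$$d=3,\qquad b_1=3n+1,\qquad b_2=3n+2,\qquad n\geq2.$$
Assume these values. Then (4.4) reads $(t_2-t_1)+w_1+u_1/2\leq1$. By Lemma 4.2(1), the quadruple $(t_1,t_2,w_1,u_1)$ is one of
$$\text{(A) }(3n+1,3n+2,0,0),\qquad\text{(B) }(3n,3n,1,0),\qquad\text{(C) }(3n,3n,0,1).$$
We make two observations before treating these cases.

*Products.* If $x$ and $y$ are PE $1$-cocycles and $y$ is fast, then $x\smile y-x\wedge\mu(y)$ has coefficients in $\mathcal B_1$ of mean zero. Indeed, $y=\mu(y)+\delta g$ with $g\in\mathcal B_0$, and the difference is $-\delta(x\smile g)$. To estimate its image under $P^n$ at $\gamma$, normalise $g(\gamma)=0$. Then $x\smile g$ is $\tilde O(1)$ within the range of $P^n$, by Lemma 4.1(2), so the image is $\tilde O(n^{-1/2})$. In particular $T^1\wedge T^1\subset T^2$.

*Coordinates.* We claim that $T^1\subset\mathbb Q^3\otimes R$ for a subspace $R\subset\mathbb R$ of dimension $\lceil t_1/3\rceil$. Take generic rational coordinates $\xi_1,\xi_2,\xi_3$. Let $\alpha_1$, $\alpha_1+\alpha_2$ and $\alpha_1+\alpha_2+\alpha_3=t_1$ be the dimensions of the projections of $T^1$ to one, two and three coordinates. By submodularity, $\alpha_1\geq\alpha_2\geq\alpha_3$. Let $\beta=\dim(\xi_1T^1+\xi_2T^1)\geq\alpha_1$.

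The $e_1\wedge e_2$ coefficients of $T^1\wedge\mathbb Q^3$ span a space of dimension $\beta$, and vanish on $T^1\wedge e_3$. So $t_2\geq\beta+\alpha_1+\alpha_2$, that is, $\beta-\alpha_3\leq t_2-t_1$. In each case this forces $\beta=\alpha_1=\lceil t_1/3\rceil$. All generic coordinates thus have the same image $R$, which proves the claim.

*Case (A).* By Lemma 4.2(1), $T^2=T^1\wedge\mathbb Q^3$. This is the kernel of a non-zero functional $\lambda$ on $\Lambda^2\otimes R$. The functionals $\lambda(\,\cdot\wedge a)$, for $a\in\mathbb Q^3$, vanish on $T^1$, which has codimension two in $\mathbb Q^3\otimes R$. So one of them, with $a\neq0$, is zero. It follows that $\lambda=\lambda'\otimes\psi$, where $\ker\lambda'=a\wedge\mathbb Q^3$, and that
$$T^1=\mathbb Q^3\otimes R_0+a\otimes R,\qquad R_0=\ker\psi.$$
Now $T^1\wedge T^1\subset T^2$ gives $R_0R_0\subset R_0$ and $R_0R\subset R$. So $R_0$ is a field of degree $n$ and $R$ is a vector space over it. Then $n$ divides $n+1$, a contradiction.

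In the other two cases $T^1=\mathbb Q^3\otimes R$. It meets a real line in rational dimension at most $n$, and a real plane in rational dimension at most $2n$.

*Case (B).* Take $x\in H^1$ which is not fast. Since $w_2\leq2$, the fast classes $y$ for which $x\smile y$ is fast form a space of dimension at least $3n-2>n$. Two of them, $y$ and $y'$, have independent means. By the product estimate, $x\wedge\mu(y)$ and $x\wedge\mu(y')$ have coefficients in $\mathcal B_1$. These determine the coefficients of $x$ linearly, so $x$ is fast, a contradiction.

*Case (C).* We now know that (C) holds for every presentation of $\Omega$ as a suspension. In particular all of $H^1$ is fast.

Any three integral classes with independent means can be made the coordinate classes of such a presentation, by the usual change of tile shapes. Indeed, they define a map $\Omega\to\mathbb T^3$ which is smooth on orbits and transversally locally constant. Averaging along orbits brings its derivative uniformly close to the invertible matrix of means, and we may then lift the translation action of $\mathbb R^3$. This reparametrises orbits in a bi-Lipschitz way. It therefore preserves $U^1=\mathbb Qx$, the space of classes with sublinear primitives.

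By the product estimate, $x\smile H^1\subset U^2$. Let $j$ be its dimension, so that $j+w_2\leq b_2-t_2=2$. The means of the classes annihilating $x$ form a space of dimension $3n-j$.

If $j=2$, this space lies in no real line, so we may choose two coordinate classes annihilating $x$. In that presentation $v\geq2$, and (4.3) gives $w_2\geq1$. If $j\leq1$, the space lies in no real plane, so we may choose all three. Then $v=3$ and $w_2\geq3$. Both contradict $j+w_2\leq2$. ∎

**Corollary 4.5.** *Integers $(b_1,b_2)$ are the Betti numbers of an aperiodic planar tiling if and only if $2\leq b_1\leq2b_2$. In particular, every integer is the Euler characteristic of the hull of such a tiling.*

# Chapter 5. Conclusion

## 5.1 Summary

Among tilings whose degree one classes are detected by their averages, the finite-dimensional rational cohomology rings are exactly the admissible algebras (Theorem 3.8). For arbitrary tilings, classes of degree one force cohomology in every higher degree (Theorem 4.3). The inequalities are attained in all degrees at once by the exterior algebras of number fields, and any $b_k$ with $k\geq2$ may then be increased freely. So no further linear inequality holds for all tilings.

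## 5.2 Future Directions

We have not classified the rings for which the Ruelle–Sullivan map has a kernel in degree one, as it does for the Penrose tilings. For $d\geq4$ and $b_1$ not divisible by $d$, there also remains a gap of less than $\binom dk$ between our necessary and sufficient bounds on $b_k$.

The tilings constructed here are hierarchical, but with a different rule at each level, and their integral cohomology is divisible modulo torsion in positive degrees. It is natural to ask which rings remain possible when the integral cohomology is required to be finitely generated.

## References

[AP] J. Anderson and I. Putnam, Topological invariants for substitution tilings and their associated $C^*$-algebras, *Ergodic Theory Dynam. Systems* 18 (1998).

[AGH] L. Auslander, L. Green and F. Hahn, *Flows on Homogeneous Spaces*, Ann. of Math. Studies 53 (1963).

[BK] P. Buser and H. Karcher, Gromov's almost flat manifolds, *Astérisque* 81 (1981).

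[CS] A. Clark and L. Sadun, Small cocycles, fine torus fibrations, and a $\mathbb Z^2$ subshift with neither, arXiv:1506.02006.

[DPS] R. Deeley, I. Putnam and K. Strung, Minimal homeomorphisms and topological $K$-theory, arXiv:2012.10950.

[D] P. Deligne, Théorie de Hodge III, *Publ. Math. IHÉS* 44 (1974).

[FHK] A. Forrest, J. Hunton and J. Kellendonk, Topological invariants for projection method patterns, *Mem. Amer. Math. Soc.* 159 (2002).

[GHK] F. Gähler, J. Hunton and J. Kellendonk, Integral cohomology of rational projection method patterns, *Algebr. Geom. Topol.* 13 (2013).

[GPS] T. Giordano, I. Putnam and C. Skau, $\mathbb Z^d$-odometers and cohomology, arXiv:1709.08585.

[HPS] R. Herman, I. Putnam and C. Skau, Ordered Bratteli diagrams, dimension groups and topological dynamics, *Internat. J. Math.* 3 (1992).

[KP] J. Kellendonk and I. Putnam, The Ruelle–Sullivan map for actions of $\mathbb R^n$, *Math. Ann.* 334 (2006).

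[Kr] W. Krieger, On the subsystems of topological Markov chains, *Ergodic Theory Dynam. Systems* 2 (1982).

[LRT] J. Liu, J. Rosenberg and R. Treviño, New results on tilings via cup products and Chern characters on tiling spaces, arXiv:2409.18789.

[NA] V. Navarro Aznar, Sur la théorie de Hodge–Deligne, *Invent. Math.* 90 (1987).

[N] K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups, *Ann. of Math.* 59 (1954).

[P] W. Parry, Ergodic properties of affine transformations and flows on nilmanifolds, *Amer. J. Math.* 91 (1969).

[PS] L. Poirier and V. Salo, Contractible subshifts, arXiv:2401.16774.

[Q] D. Quillen, Rational homotopy theory, *Ann. of Math.* 90 (1969).

[Sa] L. Sadun, Pattern-equivariant cohomology with integer coefficients, *Ergodic Theory Dynam. Systems* 27 (2007).

[SW] L. Sadun and R. Williams, Tiling spaces are Cantor set fiber bundles, *Ergodic Theory Dynam. Systems* 23 (2003).

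[Su] D. Sullivan, Infinitesimal computations in topology, *Publ. Math. IHÉS* 47 (1977).

[W] J. Walton, *Pattern-Equivariant Homology of Finite Local Complexity Patterns*, PhD thesis, University of Leicester (2014), arXiv:1405.6134.
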